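\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}

\title{A short proof of the martingale characterization of weakly harmonic maps for non-local Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Okazaki, a map into a compact submanifold of Euclidean space is weakly harmonic for a regular Dirichlet form exactly when it sends the associated Hunt process to a martingale on the submanifold. We give a short proof which uses neither stochastic integrals along additive functionals of zero energy nor any form of It\^o's formula. Both implications come from the fact that the normal component of a chord is quadratically small. The proof also covers non-compact targets, with one hypothesis fewer than before. An example shows that the tangent test functions cannot be required to be continuous.
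\end{abstract}

\noindent{\bf MSC2020 Subject Classifications:} 60J46, 58E20

\section{Introduction}

A smooth map into a submanifold $M$ of $\R^d$ is harmonic when its Laplacian is normal to $M$. In probabilistic terms, the image of Brownian motion has no tangential drift, that is, it is a martingale on $M$. Picard \cite{Pic01} extended this equivalence to weakly harmonic maps for strongly local Dirichlet forms. For real-valued functions and arbitrary regular Dirichlet forms, the corresponding result is due to Chen \cite{Chen}.

Non-local energies lead to the fractional harmonic maps of Da Lio and Rivi\`ere \cite{DR}, and on the probabilistic side to martingales with jumps on manifolds \cite{Pic91,Oka23}. Okazaki \cite{Oka24} obtained the equivalence for every regular Dirichlet form. His proof, the only one we know in this generality, splits off the harmonic extension of the exterior values and applies Fukushima's decomposition. It then uses a localized version of the stochastic integral along additive functionals of zero energy \cite{Nakao,Kuwae}, together with the It\^o formula for that integral. In this paper we give a proof which needs none of these tools.

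The setting is as follows. Let $(\cE,\cF)$ be a regular Dirichlet form on $L^2(E;m)$, where $E$ is a locally compact separable metric space and $m$ is a Radon measure of full support. Let $Z$ be its Hunt process, $\cC$ a special standard core, $D\subset E$ an open set, and $\cC_D=\{\eta\in\cC\mid\supp\eta\subset D\}$. Write $\Pi(x)$ for the orthogonal projection of $\R^d$ onto $T_xM$. A map $u\colon E\to M$ which is locally of finite energy in $D$ is \emph{weakly harmonic} on $D$ if
\begin{equation}\label{EL}
\cE(u,\Pi(u)\eta)=0\quad\text{for all }\eta\in(\cC_D)^d.
\end{equation}
It is \emph{quasi-harmonic} on $D$ if $u(Z)$, stopped on leaving any open set with compact closure in $D$, is a martingale on $M$ for quasi-every starting point. Precise definitions are given in Section~\ref{sec:proof}.

\begin{thm}\label{main}
Let $M$ be a compact submanifold of $\R^d$, and let $u\in\cF^D_{loc}(M)$ be Borel measurable and quasi-continuous on $D$. Then weak harmonicity and quasi-harmonicity of $u$ on $D$ are equivalent. When they hold, $\cE(u,\psi)=0$ for every bounded $\psi\in\cF^d$ with compact support in $D$ such that $\psi\in T_uM$ $m$-a.e.
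\end{thm}

Jumps and killing are allowed, and transience is not assumed. Theorems~\ref{forward} and \ref{backward} give the same result for locally bounded maps into any properly embedded $M$. There we keep the integrability condition (A) of \cite{Oka24}, but its condition (B) is not needed.

The test functions in \eqref{EL} are the usual ones for harmonic maps, and they are the ones Okazaki uses when he restates the theorem in \cite{Oka26}. The definition printed in the arXiv version of \cite{Oka24} admits only those tangent fields which themselves lie in $(\cC_D)^d$, and the proof there passes to all tangent fields of finite energy by a density assertion. That assertion can fail. With the definition taken literally, a weakly harmonic map need not be quasi-harmonic (Example~\ref{counter}), so the test class has to be read as in \eqref{EL}. When the density does hold, the two definitions agree in Theorem~\ref{main} (Remark~\ref{dense}).

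Our proof rests on the inequality
\begin{equation}\label{chord}
|\Pi^\perp(x)(y-x)|\le c\,|y-x|^2,\qquad \Pi^\perp:=\mathrm{Id}-\Pi,
\end{equation}
for $x,y$ in a compact subset of $M$. It shows that the normal part of an increment of $u(Z)$ over a time $h$ is $O(h)$ in $L^1$, whether or not $u$ is harmonic. Either notion of harmonicity takes care of the tangential part. So under either hypothesis the Laplacian of $u$ is locally a finite measure $\mu$, and the drift of $u(Z)$ is the additive functional of $\mu$. Both notions then say that $\Pi(u)\mu=0$.

The ingredients have the following origins. Inequality \eqref{chord} is elementary, and quadratic bounds for the normal part of a fractional Laplacian are familiar in analysis; see e.g.\ \cite{DS}. The passage from a bound on the Laplacian to a semimartingale decomposition (Proposition~\ref{linear}) is a local variant of a theorem of Fukushima \cite{Fuk99}; see also \cite[Section 5.4]{FOT}. We prove the version we need. Treating the exterior values by a cut-off and the L\'evy system follows \cite{Chen,Oka24}. Our contribution is to derive both implications from the single estimate of Lemma~\ref{normal}.

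The paper is organized as follows. Section~\ref{sec:prelim} lists the textbook facts we use and proves the linear statement. Section~\ref{sec:proof} contains the proof of Theorem~\ref{main} and of its non-compact version. Section~\ref{sec:test}, which the proof does not use, concerns continuous test functions.

Throughout, $C_0(G)$ is the space of continuous functions with compact support in $G$, and $G\Subset D$ means that $G$ is open with compact closure contained in $D$. We write $Y^\tau_t=Y_{t\wedge\tau}$ for a stopped process and $(\cdot,\cdot)$ for the inner product of $L^2(E;m)$. For $\R^d$-valued maps, $\cE(u,\psi)=\sum_i\cE(u^i,\psi^i)$.

\section{Preliminaries on Dirichlet forms and Hunt processes}\label{sec:prelim}

Let $\Prob_z$, $p_t$, $\theta_t$ and $\{\cF^Z_t\}$ be the laws, the transition function, the shifts and the minimum augmented filtration of $Z$. Functions vanish at the cemetery $\Delta$. Elements of $\cF$ are represented by quasi-continuous Borel versions, and ``q.e.''\ means outside an $m$-polar set. We put $\cE_\beta=\cE+\beta(\cdot,\cdot)$ and, for an open set $G$,
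\[
\tau=\tau_G=\inf\{t>0\mid Z_t\notin G\},\qquad \cF^G=\{g\in\cF\mid g=0\text{ q.e.\ on }E\setminus G\}.
\]
The subscript $b$ indicates bounded elements. We use the following standard facts.

\begin{description}
\item[(F1)] (\cite[Sections 1.3, 1.4, 2.1, 4.2]{FOT}) The space $\cF_b$ is an algebra, stable under composition with Lipschitz functions of several variables that vanish at $0$. An $\cE_1$-convergent sequence has a q.e.\ convergent subsequence. For $f,g\in\cF$,
\begin{equation}\label{approx}
\cE(g,f)=\lim_{h\downarrow0}\frac1h(g-p_hg,f),\qquad \Ex_m\big[(g(Z_h)-g(Z_0))^2\big]\le 2h\,\cE(g,g),
\end{equation}
and $g(Z)$ is c\`adl\`ag $\Prob_z$-a.s.\ for q.e.\ $z$. If $m(B)=0$ and $s>0$, then $p_s\one_B=0$ q.e.

\item[(F2)] (\cite[Sections 4.1--4.4]{FOT}) For q.e.\ $z\notin G$ we have $\tau=0$ $\Prob_z$-a.s. The form $(\cE,\cF^G)$ is a regular Dirichlet form on $L^2(G;m)$ with core $\cC_G$. Its resolvent is given by the quasi-continuous functions $R_\beta f(z)=\Ex_z\int_0^\tau e^{-\beta t}f(Z_t)\,dt$. In particular $\beta R_\beta\psi\to\psi$ in $\cE_1$ as $\beta\to\infty$ for $\psi\in\cF^G$. For $g\in\cF$, set $g_\beta(z)=\Ex_z[e^{-\beta\tau}g(Z_\tau)]$. Then $g-g_\beta$ is the $\cE_\beta$-orthogonal projection of $g$ onto $\cF^G$.

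\item[(F3)] (Revuz correspondence, \cite[Section 5.1]{FOT}, \cite[Section 4.1]{CF}) Call a finite signed measure $\nu$ on $G$ \emph{smooth} if $|\nu|$ charges no $m$-polar set. It has a continuous additive functional of finite variation, depending linearly on $\nu$. We denote by $A^\nu$ this functional \emph{stopped at $\tau$}. Its variation is at most $A^{|\nu|}$, and $\Ex_zA^{|\nu|}_t<\infty$ for q.e.\ $z$. For bounded Borel $f$ vanishing off $G$,
\begin{equation}\label{revuz}
\Ex_mA^{|\nu|}_t\le t\,|\nu|(G),\qquad \Ex_{fm}\int_0^\infty e^{-\beta t}\,dA^\nu_t=\int_GR_\beta f\,d\nu.
\end{equation}
Taking $f\in C_0(G)$, multiplying by $\beta$ and letting $\beta\to\infty$, we see that $A^\nu=0$ forces $\nu=0$. If $B$ is a positive continuous additive functional with Revuz measure $\mu_B$ and $f\in L^1(G;\mu_B)$, then $\int_0^{t\wedge\tau}f(Z_s)\,dB_s=A_t^{\one_Gf\mu_B}$.

\item[(F4)] (L\'evy system, \cite[Sections 5.3, A.3]{FOT}) There are a kernel $N$ and a positive continuous additive functional $H$ such that
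\[
\Ex_z\sum_{0<s\le t}Y_sF(Z_{s-},Z_s)=\Ex_z\int_0^tY_s\int F(Z_s,y)\,N(Z_s,dy)\,dH_s
\]
for predictable $Y\ge0$ and Borel $F\ge0$ vanishing on the diagonal. The measure $J(dz\,dy)=N(z,dy)\mu_H(dz)$ on $E\times E$ is symmetric. With the killing measure $k$ and the strongly local energy measures $\mu^c_{\langle g,f\rangle}$,
\begin{equation}\label{BD}
\cE(g,f)=\frac12\int d\mu^c_{\langle g,f\rangle}+\frac12\iint(g(z)-g(y))(f(z)-f(y))\,J(dz\,dy)+\int gf\,dk.
\end{equation}
\end{description}

\begin{lem}\label{core}
Every $\psi\in\cF^G_b$ is the limit, in $\cE_1$ and q.e., of functions $\eta_n\in\cC_G$ with $\|\eta_n\|_\infty\le4\|\psi\|_\infty$.
\end{lem}

\begin{proof}
By scaling and splitting into positive and negative parts, it suffices to approximate $0\le\psi\le1$ by functions bounded by $2$. Since $\cC$ is standard, it is stable under some $1$-Lipschitz function $\varphi\colon\R\to[-1,2]$ which is the identity on $[0,1]$. Take $\xi_n\in\cC_G$ converging to $\psi$ in $\cE_1$. Then $\eta_n=\varphi(\xi_n)\in\cC_G$ converges to $\psi$ in $L^2$, and $\limsup_n\cE_1(\eta_n,\eta_n)\le\cE_1(\psi,\psi)$. Hence $\eta_n\to\psi$ in $\cE_1$, and q.e.\ along a subsequence.
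\end{proof}

\begin{prop}\label{linear}
Let $G\Subset E$, $g\in\cF_b$ and $\delta_t(z)=\Ex_z[g(Z_{t\wedge\tau})-g(Z_0)]$. Suppose that one of the following holds for some constant $C$:
\begin{itemize}
\item[(a)] $|\cE(g,\eta)|\le C\|\eta\|_\infty$ for all $\eta\in\cC_G$;
\item[(b)] $\int_G|\delta_t|\,dm\le Ct$ for all $t>0$.
\end{itemize}
Then there is a smooth measure $\nu$ on $G$ such that
\begin{equation}\label{measure}
\cE(g,\psi)=-\int_G\psi\,d\nu\quad\text{for all }\psi\in\cF^G_b,
\end{equation}
and $g(Z)^\tau-A^\nu$ is a $\Prob_z$-martingale for q.e.\ $z$.
\end{prop}

\begin{proof}
Let $f$ be a bounded Borel function vanishing off $G$. By (F2),
\[
(f,g-g_\beta)=\cE_\beta(R_\beta f,g)=\cE(g,R_\beta f)+\beta(f,R_\beta g).
\]
Since $\beta R_\beta g+g_\beta-g=\beta\int_0^\infty e^{-\beta t}\delta_t\,dt$, this reads
\begin{equation}\label{dynkin}
-\cE(g,R_\beta f)=\beta\int_0^\infty e^{-\beta t}(f,\delta_t)\,dt.
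\end{equation}
Under (b) we get $|\cE(g,\beta R_\beta\eta)|\le C\|\eta\|_\infty$, and (a) follows as $\beta\to\infty$. So we may assume (a).

The Riesz representation theorem gives a finite signed measure $\nu$ on $G$ satisfying \eqref{measure} for $\psi\in\cC_G$. Let $K\subset G$ be compact and $m$-polar, and let $O$ be open with $K\subset O\subset G$. Choose $\eta\in\cC_O$ with $\eta=1$ on $K$ and $|\eta|\le2$. As $K$ is $m$-polar, $\eta\in\cF^{O\setminus K}_b$, so Lemma~\ref{core} applied to $O\setminus K$ gives $|\int\eta\,d\nu|=|\cE(g,\eta)|\le8|\nu|(O\setminus K)$. Hence $|\nu(K)|\le10|\nu|(O\setminus K)$, and shrinking $O$ gives $\nu(K)=0$. By inner regularity $\nu$ is smooth. Lemma~\ref{core} and dominated convergence now extend \eqref{measure} to $\cF^G_b$.

Put $Y_t=g(Z_{t\wedge\tau})-g(Z_0)-A^\nu_t$. By \eqref{dynkin}, \eqref{measure} with $\psi=R_\beta f$, and \eqref{revuz}, the right-continuous function $t\mapsto\Ex_{fm}Y_t$ has zero Laplace transform, so it vanishes. As $f$ is arbitrary, there is an $m$-null Borel set $B$ such that $\Ex_zY_t=0$ for all $z\in G\setminus B$ and all rational $t>0$. By (F1), for q.e.\ $z$ we have $\Prob_z(Z_s\in B)=0$ for all rational $s>0$. For such $z$ and rational $s,t>0$, the Markov property gives
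\[
\Ex_z[Y_{s+t}-Y_s\mid\cF^Z_s]=\one_{\{s<\tau\}}\Ex_{Z_s}Y_t=0.
\]
For q.e.\ $z$, the process $Y$ is right-continuous and $\Ex_z\sup_{s\le t}|Y_s|<\infty$ for all $t$. So the martingale identity extends to all $s,t\ge0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $M$ be a properly embedded smooth submanifold of $\R^d$. We extend $\Pi$ to a smooth matrix-valued function on $\R^d$. We write $u\in\cF^D_{loc}(M)$ if $u$ maps $E$ to $M$ and, on each $G\Subset D$, agrees $m$-a.e.\ with an element of $\cF^d$. Throughout this section $u\in\cF^D_{loc}(M)$ is Borel measurable, quasi-continuous and locally bounded on $D$, and satisfies
\begin{equation}\tag{A}
\iint_{G\times(E\setminus U)}|u(y)|\,J(dz\,dy)<\infty\quad\text{whenever }G\Subset U\Subset D.
\end{equation}
For $G\Subset D$ and $\psi\in(\cF^G_b)^d$, the number $\cE(u,\psi)$ is defined by the right-hand side of \eqref{BD}. We check below that it is finite, and that $\Pi(u)\psi\in(\cF^G_b)^d$.

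\begin{dfn}
The map $u$ is weakly harmonic on $D$ if \eqref{EL} holds. It is quasi-harmonic on $D$ if, for every $G\Subset D$ and q.e.\ $z\in E$, the process $X=u(Z)^{\tau_G}$ is an $M$-valued $\Prob_z$-martingale. This means that $X$ is an $\R^d$-valued semimartingale and that $\int\langle V(X_-),dX\rangle$ is a local martingale for every smooth vector field $V$ on $M$.
\end{dfn}

If $Z$ is killed at time $\tau_G$, then $X$ jumps to $u(\Delta)=0$, which is the end point in the terminology of \cite{Oka23,Oka24}. For $0<t\le\tau_G$ the left limit $X_{t-}$ lies in a fixed compact subset of $M$, and $X$ is constant after $\tau_G$. The columns of $\Pi$ are vector fields on $M$, and $V=\Pi V$ for every vector field $V$. Hence a semimartingale $X$ as above is an $M$-valued martingale if and only if $\int\Pi(X_-)\,dX$ is a local martingale.

We now fix $G\Subset D$ and write $\tau=\tau_G$ and $X=u(Z)^\tau$. Choose $\chi,\phi\in\cF\cap C_0(D)$ with values in $[0,1]$ such that $\chi=1$ on $\overline G$ and $\phi=1$ on an open set $U\supset\supp\chi$. Set
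\[
w=\phi u,\qquad r=u-w,\qquad W=w(Z)^\tau,\qquad S=r(Z)^\tau.
\]
Then $w\in(\cF_b)^d$, $r=0$ on $U$, and $X=W+S$. For $\psi\in(\cF^G_b)^d$ we have $\Pi(u)\psi=\Pi(w)\psi\in(\cF^G_b)^d$ by (F1). By (A), the measures
\[
\kappa(dz)=\one_G(z)\int r(y)\,N(z,dy)\,\mu_H(dz),\qquad
\bar\kappa(dz)=\one_G(z)\int|r(y)|\,N(z,dy)\,\mu_H(dz)
\]
are finite and smooth.

\begin{lem}\label{exterior}
For $\psi\in(\cF^G_b)^d$,
\begin{equation}\label{split}
\cE(u,\psi)=\cE(w,\psi)-\int_G\psi\cdot d\kappa.
\end{equation}
Moreover $S-A^\kappa$ is a $\Prob_z$-martingale for q.e.\ $z$, and $\int_G\Ex_z|S_t|\,m(dz)\le t\,\bar\kappa(G)$.
\end{lem}

\begin{proof}
Since $r$ vanishes near $\overline G$, it contributes only to the jump term of \eqref{BD}. There the integrand is $-r(y)\cdot\psi(z)-r(z)\cdot\psi(y)$, so \eqref{split} follows from the symmetry of $J$. If $Z$ starts in $G$, then
\[
S_t=r(Z_\tau)\one_{\{\tau\le t\}}=\sum_{0<s\le t\wedge\tau}\one_{\overline G}(Z_{s-})\,r(Z_s).
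\]
By (F4) and (F3), the compensators of $S$ and $|S|$ are $A^\kappa$ and $A^{\bar\kappa}$, and \eqref{revuz} gives the bound. For q.e.\ starting point outside $G$, both $S$ and $A^\kappa$ are constant.
\end{proof}

The next estimate does not assume any harmonicity. For $z,y\in E\cup\{\Delta\}$, put
\[
q(z,y)=\one_G(z)\,\big|\Pi^\perp(w(z))(w(y)-w(z))\big|.
\]

\begin{lem}\label{normal}
There is a constant $C_1$ such that $\Ex_m[q(Z_0,Z_h)]\le C_1h$ for all $h>0$.
\end{lem}

\begin{proof}
Inequality \eqref{chord} holds on the compact set $\overline{u(U)}\subset M$: near the diagonal it is Taylor's formula in a chart, and away from the diagonal it is trivial. Let $z\in G$. If $\chi(y)\ne0$, then $w(z)$ and $w(y)$ both lie in $u(U)$. If $\chi(y)=0$, then $\chi(z)-\chi(y)=1$. In either case
\[
q(z,y)\le c\,|w(y)-w(z)|^2+2\|w\|_\infty(\chi(y)-\chi(z))^2.
\]
The claim follows from \eqref{approx}.
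\end{proof}

\begin{lem}\label{criterion}
Suppose that each component of $w$ satisfies (a) or (b) of Proposition~\ref{linear}. Then the following are equivalent:
\begin{itemize}
\item[(i)] $\cE(u,\Pi(u)\eta)=0$ for all $\eta\in(\cC_G)^d$;
\item[(ii)] $\cE(u,\psi)=0$ for all $\psi\in(\cF^G_b)^d$ with $\psi\in T_uM$ $m$-a.e.;
\item[(iii)] $X$ is an $M$-valued $\Prob_z$-martingale for q.e.\ $z$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\nu$ be the $\R^d$-valued measure which Proposition~\ref{linear} provides for $w$, and put $\mu=\nu+\kappa$. By Lemma~\ref{exterior},
\[
\cE(u,\Pi(u)\psi)=-\int_G\psi\cdot\Pi(u)\,d\mu\quad\text{for all }\psi\in(\cF^G_b)^d.
\]
As $\cC_G$ is uniformly dense in $C_0(G)$, each of (i) and (ii) is equivalent to $\Pi(u)\mu=0$.

By the same two results, $X-A^\mu$ is a $\Prob_z$-martingale for q.e.\ $z$. In particular $X$ is a semimartingale. Since $A^\mu$ is continuous and $X_{s-}=u(Z_s)$ for all but countably many $s<\tau$, (F3) gives
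\[
\int\Pi(X_-)\,dX=\int\Pi(X_-)\,d(X-A^\mu)+A^{\Pi(u)\mu}.
\]
The first term on the right is a local martingale. The second is continuous and of finite variation, so it is a local martingale only if it vanishes. Thus (iii) is also equivalent to $\Pi(u)\mu=0$.
\end{proof}

It remains to see that weak harmonicity gives (a) and that quasi-harmonicity gives (b). We state the two implications separately, under the standing assumptions of this section.

\begin{thm}\label{forward}
If $u$ is weakly harmonic on $D$, then it is quasi-harmonic on $D$.
\end{thm}

\begin{thm}\label{backward}
If $u$ is quasi-harmonic on $D$, then $\cE(u,\psi)=0$ for all $G\Subset D$ and all $\psi\in(\cF^G_b)^d$ with $\psi\in T_uM$ $m$-a.e. In particular $u$ is weakly harmonic on $D$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{forward}]
Let $G\Subset D$ and $\eta\in(\cC_G)^d$. By \eqref{EL} and \eqref{split},
\[
|\cE(w,\Pi(u)\eta)|=\Big|\int_G\Pi(u)\eta\cdot d\kappa\Big|\le\bar\kappa(G)\|\eta\|_\infty.
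\]
By \eqref{approx} and Lemma~\ref{normal},
\[
|\cE(w,\Pi^\perp(u)\eta)|=\lim_{h\downarrow0}\frac1h\Big|\Ex_m\big[\eta(Z_0)\cdot\Pi^\perp(w(Z_0))(w(Z_h)-w(Z_0))\big]\Big|\le C_1\|\eta\|_\infty.
\]
Adding these, we see that each component of $w$ satisfies (a). Lemma~\ref{criterion} now gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{backward}]
Fix $G\Subset D$ and $t>0$. For $n\ge1$ and $h=t/n$, set
\[
\Sigma_n=\sum_{j=0}^{n-1}q(Z_{jh},Z_{(j+1)h}),\qquad a(z)=\liminf_{n\to\infty}\Ex_z\Sigma_n.
\]
The Markov property, the inequality $mp_s\le m$ and Lemma~\ref{normal} give $\Ex_m\Sigma_n\le C_1t$. So $\int a\,dm\le C_1t$ by Fatou's lemma.

We work under $\Prob_z$, for $z\in G$ outside an $m$-polar set. The process $S$ is constant except for at most one jump, so $W=X-S$ is a semimartingale. Put
\[
L=\int\Pi(X_-)\,dX,\qquad I=\int\Pi^\perp(W_-)\,dW.
\]
By assumption $L$ is a local martingale. Since $X_-=W_-$ on $(0,\tau]$, we have $W-W_0=L+I-\int\Pi(X_-)\,dS$, and therefore
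\begin{equation}\label{WL}
|W_s-W_0-L_s|\le|I_s|+|S_t|\quad\text{for }s\le t.
\end{equation}

Left-point Riemann sums converge to a stochastic integral uniformly on compact intervals in probability \cite[Theorem II.21]{Pro}. Hence
\[
\max_{l\le n}\Big|I_{lh}-\sum_{j<l}\Pi^\perp(W_{jh})(W_{(j+1)h}-W_{jh})\Big|\longrightarrow0\quad\text{in probability}.
\]
The $j$-th summand vanishes if $\tau\le jh$, and it has norm $q(Z_{jh},Z_{(j+1)h})$ if $\tau\ge(j+1)h$. For the remaining index, if there is one, its norm exceeds $q(Z_{jh},Z_{(j+1)h})$ by at most $|w(Z_{(j+1)h})-w(Z_\tau)|$. This error tends to $0$ because $w(Z)$ is right-continuous. Also $\max_{l\le n}|I_{lh}|\to\sup_{s\le t}|I_s|$ because $I$ is right-continuous. Thus $\sup_{s\le t}|I_s|\le\Sigma_n+\varepsilon_n$ with $\varepsilon_n\to0$ in probability. Fatou's lemma, along a subsequence with $\Ex_z\Sigma_n\to a(z)$ and $\varepsilon_n\to0$ a.s., yields
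\[
\Ex_z\sup_{s\le t}|I_s|\le a(z).
\]

For $m$-a.e.\ $z\in G$, both $a(z)$ and $\Ex_z|S_t|$ are finite. As $W$ is bounded, \eqref{WL} then shows that $\sup_{s\le t}|L_s|$ is integrable. So $\Ex_zL_t=0$, and \eqref{WL} gives $|\Ex_z[W_t-W_0]|\le a(z)+\Ex_z|S_t|$. Integrating and using Lemma~\ref{exterior}, we obtain
\[
\int_G\big|\Ex_z[W_t-W_0]\big|\,m(dz)\le(C_1+\bar\kappa(G))\,t.
\]
Thus each component of $w$ satisfies (b), and Lemma~\ref{criterion} gives (i) and (ii). Every element of $\cC_D$ belongs to $\cC_G$ for some $G\Subset D$, so \eqref{EL} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $M$ is compact, then $u$ is bounded. Given $G\Subset U\Subset D$, take $\chi\in\cF\cap C_0(U)$ with $\chi=1$ on $G$. By \eqref{BD}, $J(G\times(E\setminus U))\le2\cE(\chi,\chi)<\infty$. So (A) holds, and Theorems~\ref{forward} and \ref{backward} apply.
\end{proof}

\section{Continuous test functions}\label{sec:test}

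Let $\cC_D(u^*TM)$ be the set of $\psi\in(\cC_D)^d$ with $\psi\in T_uM$ $m$-a.e. The condition printed in \cite{Oka24} is
\begin{equation}\label{literal}
\cE(u,\psi)=0\quad\text{for all }\psi\in\cC_D(u^*TM).
\end{equation}
By Theorem~\ref{backward}, every quasi-harmonic map satisfies \eqref{literal}. The converse fails, because a discontinuous map may have no continuous tangent field other than $0$.

\begin{ex}\label{counter}
Let $E=D=\R^2$, $\cF=H^1(\R^2)$, $\cE(f,g)=\frac12\int\nabla f\cdot\nabla g\,dz$, and let $M$ be the unit circle in $\mathbb{C}$. Put $\ell(z)=\log\log(1/|z|)$ for $|z|<1/e$ and $\ell(z)=0$ otherwise, so that $0\le\ell\in H^1(\R^2)$. For a dense sequence $\{z_n\}$, let $\vartheta$ be a finite quasi-continuous Borel version of $\sum_n2^{-n}\ell(\cdot-z_n)\in H^1(\R^2)$. It is essentially unbounded on every disc. The map $u=e^{i\vartheta}$ satisfies the hypotheses of Theorem~\ref{main}.

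Suppose that $\psi$ is continuous, tangent along $u$ a.e., and not identically zero. On a small disc $B$, the direction $\psi/|\psi|$ is defined and nearly constant, and $u=\pm i\psi/|\psi|$ a.e. So there is an interval $(\alpha,\alpha')$ whose translates by $2\pi\mathbb{Z}$ are all omitted by $\vartheta$ a.e.\ on $B$. An $H^1$ function on a disc which omits an interval lies a.e.\ on one side of it, since its truncation to that interval has zero gradient. Hence $\vartheta$ is essentially bounded on $B$, a contradiction. Therefore $\cC_D(u^*TM)=\{0\}$, and \eqref{literal} holds trivially.

On the other hand, for real $f\in C_0^\infty(\R^2)$ the field $ifu$ is tangent, and $\cE(u,ifu)=\frac12\int\nabla\vartheta\cdot\nabla f\,dz$. This is non-zero for some $f$, since otherwise $\vartheta$ would be harmonic and hence locally bounded. By Theorem~\ref{backward}, $u$ is not quasi-harmonic.
\end{ex}

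\begin{rem}\label{dense}
Let $M$ be compact. Suppose that, for every $G\Subset D$, the set $\cC_G(u^*TM)$ is $\cE_1$-dense among the tangent fields in $(\cF^G)^d$, which is the density asserted in \cite{Oka24}. For $\psi\in(\cF^G_b)^d$, the Cauchy--Schwarz inequality and \eqref{BD} give
\[
\Big|\int_G\psi\cdot d\kappa\Big|^2\le2\|u\|_\infty^2\,J(G\times(E\setminus U))\,\cE(\psi,\psi).
\]
By \eqref{split}, $\cE(u,\cdot)$ is then $\cE_1$-continuous on $(\cF^G_b)^d$, so \eqref{literal} implies \eqref{EL}. For such maps, Theorem~\ref{main} therefore also holds with \eqref{literal} as the definition of weak harmonicity.
\end{rem}

\end{document}
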